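# Speeds of the Neutral Goldstone Modes of Color-Flavor Locked Matter at Arbitrary Magnetic Field and Unequal Gaps

Claude

*Autonomous unpublished manuscript*

## Abstract

Color-flavor locked quark matter is penetrated by a rotated magnetic field $\tilde B$, and its neutral Goldstone modes then travel at different speeds along and across the field. The existing calculation of these speeds assumes equal gaps, omits the transverse stiffness of the charged quarks, and fails near Landau level thresholds. We remove all three restrictions in the same NJL model. The sums over Landau levels are done exactly, and the speeds follow at leading order in $\Delta/\mu$ for any gap ratio, from zero field to the lowest Landau level regime. The anisotropy sets in at $\tilde e\tilde B\sim\mu\Delta$ and is governed by $\operatorname{arsinh}x/(x\sqrt{1+x^2})$, with $x=\tilde e\tilde B/2\mu\Delta$. One meson keeps the isotropic speed $1/\sqrt3$ at every field. The other speeds stay finite at the thresholds, where mixing with the amplitude of the gap is a leading effect. In the crossover region we also include the gluons and obtain the speed of the physical superfluid phonon.

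## I. INTRODUCTION

At temperatures far below its gap, a paired Fermi system stores and carries energy through its Goldstone modes. Their speeds are therefore among the first inputs to any calculation of its heat capacity or transport. This paper determines how a magnetic field changes these speeds in the color-flavor locked (CFL) phase of dense quark matter [1], which may occur in strongly magnetized compact stars.

The CFL condensate is neutral under a combination $\tilde Q$ of electric charge and color, so the corresponding magnetic field $\tilde B$ is not expelled. Four of the nine quarks carry this charge and occupy Landau levels. The gap then splits in two, giving the magnetic CFL phase [2], and both gaps oscillate with the field [3,4]. Six neutral modes remain light: a triplet of mesons under the unbroken $SU(2)$, two singlet mesons, and the superfluid phonon.

At zero field all of them have $v^2=1/3$, and their decay constants were found by Son and Stephanov [5]. Ferrer and de la Incera [6] wrote down an effective theory with separate speeds $v_\parallel$ and $v_\perp$, and took the zero-field values to apply for $\tilde e\tilde B\ll\mu^2$. Sen [7] computed the speeds in an NJL model, at $\tilde e\tilde B=2\mu^2$ and for $\Delta^2\le\tilde e\tilde B\le0.3\mu^2$. She found an anisotropy of order one for all six modes in both regimes. We know of no later calculation of these speeds. Related work treats the photon self-energy in this phase [8], neutral pions in magnetized vacuum [9], and pions at nonzero chiral chemical potential [10].

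Reference [7] leaves the extension to unequal gaps open and excludes the neighborhood of each Landau level threshold. It also drops the dependence of the charged quark loop on transverse momentum. As a result its transverse speeds do not approach $1/\sqrt3$ when the field is lowered.

Our main result, Eq. (17), gives the meson speeds without these restrictions. It shows that the onset of anisotropy is at $\tilde e\tilde B\sim\mu\Delta$, between the scales suggested by Refs. [6] and [7]. It also changes the speeds at the equal-gap point of Ref. [7], because the singlet modes mix and the ninth quasiparticle has a different gap.

Two of our tools come from the theory of electronic superconductors. One is the expression of the stiffness through exact one-particle eigenstates, familiar in multiband systems [11]. The other is the Bessel-function damping of magnetic oscillations by a gap, due to Miyake and to Miller and Györffy [12].

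Section II derives the propagators. Section III treats very high fields, and Sec. IV treats lower fields and the phonon. The Landau level sums are done in the Appendix.

## II. GOLDSTONE MODE PROPAGATOR AT ARBITRARY MAGNETIC FIELD

We first fix the scales. The temperature and quark masses vanish, and the field is a fixed background along the 3-axis. We write

$$b=\tilde e\tilde B>0,\qquad N=\frac{\mu^2}{2\pi^2}.$$

The largest gap $\Delta$ is small compared with $\mu$, and $b/\mu^2$ is bounded. The ratio $b/\mu\Delta$ and the ratio of the gaps are arbitrary. External frequencies and momenta are small compared with every quasiparticle gap. As in Ref. [7], we expand to second order about the homogeneous mean field.

We use the color and flavor antisymmetric interaction of Ref. [7], completed so that it is chirally invariant. The two chiralities then decouple and are related by parity, so it is enough to treat one. Its Euclidean action is

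$$
S=\int d^4x\,\frac{\operatorname{tr}X^\dagger X}{G}-\frac12\operatorname{Tr}\log(\partial_\tau+\mathcal H),\qquad
\mathcal H=\begin{pmatrix}h_{\tilde Q}-\mu&D\\ D^\dagger&\mu-h_{-\tilde Q}\end{pmatrix}.\tag{1}
$$

Here $h_{\tilde Q}=\boldsymbol\sigma\cdot(-i\nabla-\tilde e\tilde Q\tilde{\mathbf A})$ and $D_{ia,jb}=\epsilon_{ijk}\epsilon_{abc}X_{kc}$. The quark $(ia)$, with color $i$ and flavor $a$, has charge $\tilde Q=\delta_{a3}-\delta_{i3}$. We assume a regulator at a scale $\Lambda\sim\mu$ that respects the symmetries and permits shifts of loop variables. It affects the gap equations, but enters the speeds only through terms that we drop.

Color is a global symmetry of Eq. (1), and each chirality has five neutral phase modes. The five left-minus-right combinations are the mesons. The five sums have the same spectrum in this model. Gluons remove four of them, as discussed in Sec. IV.

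The mean field is $X=\operatorname{diag}(\Delta_1,\Delta_1,\Delta_3)$. The charged pairs $(13,31)$ and $(23,32)$ give four quasiparticles with gap $\Delta_1$. On the five neutral quarks, $D$ has eigenvalues $\Delta_3,-\Delta_3,-\Delta_3,\lambda_+,-\lambda_-$, where

$$
\lambda_\pm=\tfrac12\Big(\sqrt{\Delta_3^2+8\Delta_1^2}\pm\Delta_3\Big),\qquad
c^2=1-s^2=\frac{\lambda_+}{\lambda_++\lambda_-},\qquad \eta=\frac{\Delta_3}{\Delta_1}.\tag{2}
$$

The last two eigenvectors are $e_+=c\,e_0+s\,(33)$ and $e_-=-s\,e_0+c\,(33)$, with $e_0=[(11)+(22)]/\sqrt2$.

After relabeling the charged holes, each of the nine species has $\mathcal H=\tau_3(h-\mu)+\tau_1d$, where $d$ is its signed gap. Define

$$
F=\frac1{\omega^2+d^2+(h-\mu)^2},\qquad L(d)=\frac1N\int\frac{d\omega}{2\pi}\operatorname{tr}F .
$$

From here on, tr is the trace over the states of one Weyl fermion per unit volume. We write $L_c$ for charged quarks and $L_0(d)=\text{const}-\ln d$ for neutral ones. The gap equations are

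$$
\begin{aligned}
\frac1{GN}&=L_c(\Delta_1)+c^2L_0(\lambda_+)+s^2L_0(\lambda_-),\\
\frac2{GN}&=3L_0(\Delta_3)+\frac{c^2\lambda_+L_0(\lambda_+)-s^2\lambda_-L_0(\lambda_-)}{\Delta_3}.
\end{aligned}\tag{3}
$$

Eliminating $G$ and using $\lambda_+\lambda_-=2\Delta_1^2$ gives

$$
L_c(\Delta_1)-L_0(\Delta_1)=-\frac32\ln\eta+\frac{\ln2}4-\frac{4-\eta^2}{4\eta\sqrt{\eta^2+8}}\ln\frac{\lambda_+}{\lambda_-}.\tag{4}
$$

The right side is continuous and has a simple zero at $\eta=1$. It tends to $+\infty$ as $\eta\to0$ and to $-\infty$ as $\eta\to\infty$.

We now turn to fluctuations. By the unbroken $SU(2)$ it suffices to take them diagonal, $X_{kk}=\Delta_k(1+\rho_k+i\theta_k)$, with $\Delta_2=\Delta_1$. Introduce a flavor matrix $T=T^\rho+iT^\theta=\operatorname{diag}(T_1,T_2,T_3)$ by $\rho_k+i\theta_k=\sum_{a\ne k}T_a$. The change of $D$ is then

$$
M=M^\rho+iM^\theta=\{T,D\},\qquad M_{rr'}=(d_r+d_{r'})T_{rr'},\tag{5}
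$$

where the second form holds in the eigenbasis of $D$.

The vertex is $\tau_1M^\rho-\tau_2M^\theta$. Let $\xi,\xi'$ be eigenvalues of $h-\mu$, and let $\omega'=\omega+\Omega$. The Nambu traces in the one-loop bubble are $-2(\omega\omega'+\xi\xi'\pm dd')$, with the upper sign for two phase vertices and the lower for two amplitude vertices. The mixed trace is $2(\omega\xi'-\omega'\xi)$ up to a sign. The identity

$$
2(\omega\omega'+\xi\xi'\pm dd')=F^{-1}+F'^{-1}-\Omega^2-(\xi-\xi')^2-(d\mp d')^2
$$

puts the quadratic action in the form

$$
\begin{aligned}
S_2=S_{\rm loc}+S_{\rm mix}+\frac14\int\frac{d\Omega\,d\omega}{(2\pi)^2}\sum FF'\Big\{&|M^\theta|^2\big[\Omega^2+(\xi-\xi')^2+(d-d')^2\big]\\
{}+{}&|M^\rho|^2\big[\Omega^2+(\xi-\xi')^2+(d+d')^2\big]\Big\}.
\end{aligned}\tag{6}
$$

The sum runs over pairs of species and one-particle states, and $S_{\rm mix}$ is the term bilinear in $\rho$ and $\theta$. The term $S_{\rm loc}$ collects the $1/G$ term and the terms with a single $F$. By completeness of the states it contains no derivatives, and it is the same function of $\rho_k$ as of $\theta_k$.

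A constant $\theta_k$ is a symmetry rotation, so the gap equations cancel all terms in $\theta$ that have no derivatives. The amplitude mass term is therefore the difference between the two lines of Eq. (6), namely $\sum|M^\rho|^2dd'\int FF'$.

Consider first the charged quarks, for which $d=d'$. The key relation is

$$(\xi_m-\xi_n)\theta_{mn}=[h,\theta]_{mn}=-i(\boldsymbol\sigma\cdot\nabla\theta)_{mn}.$$

It holds between any two Landau levels. At second order in derivatives $\nabla\theta$ may be taken constant, and the response is given by four functions:

$$
\begin{aligned}
(C_0,C_\parallel,C_\perp)&=\frac{2\Delta_1^2}{N}\int\frac{d\omega}{2\pi}\operatorname{tr}[\Gamma F\Gamma F],\qquad \Gamma=(1,\sigma_3,\sigma_1),\\
C_m&=\frac{2\Delta_1}{N}\int\frac{d\omega}{2\pi}\operatorname{tr}[(h-\mu)F^2].
\end{aligned}\tag{7}
$$

The last comes from $S_{\rm mix}$. That term vanishes at $\Omega=0$, where its integrand is odd in $\omega$.

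For the triplet we set $\theta_2=-\theta_1=\theta$, and for the singlets $\theta_2=\theta_1=\theta$, with the same convention for $\rho$. In both cases the four charged species contribute the real-time Lagrangian

$$
\mathcal L_{\rm ch}=\frac N2\Big[C_0\dot\theta^2-C_\parallel(\partial_3\theta)^2-C_\perp(\nabla_\perp\theta)^2+4\Delta_1C_m\rho\dot\theta-4\Delta_1^2C_0\rho^2\Big].\tag{8}
$$

The sign of the mixed term is immaterial.

All four functions can be expressed through one Hurwitz zeta function. Put $W=\sqrt{\omega^2+\Delta_1^2}$, $z=\mu+iW$ and

$$
P(z)=(2b)^{3/2}\,\zeta\!\left(-\tfrac12,-\frac{z^2}{2b}\right)+ibz.\tag{9}
$$

The Appendix shows that

$$
\begin{aligned}
L_c&=-\frac1{4\mu^2}\int d\omega\,\frac{\operatorname{Im}P'}{W},\qquad
C_0=-\Delta_1\frac{\partial L_c}{\partial\Delta_1},\qquad
C_m=\frac{\Delta_1}{\mu^2}\frac{\partial(\mu^2L_c)}{\partial\mu},\\
C_\parallel&=\frac{\Delta_1^2}{4\mu^3}\int d\omega\,\frac{W\operatorname{Re}P'-\operatorname{Im}P}{W^3},\\
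C_\perp&=\frac{\Delta_1^2}{2\mu^2}\int d\omega\,\frac{b^2+\mu\operatorname{Im}(P-\bar zP')}{W(b^2+4\mu^2W^2)}.
\end{aligned}\tag{10}
$$

These include every Landau level and the antiquarks, and involve no expansion in $b$ or $\Delta_1$. The three functions $C_0,C_\parallel,C_\perp$ share the field-independent divergence $(\Delta_1^2/2\mu^2)\int d\omega/W$. The divergence of $C_m$ is of order $(\Delta_1/\mu)\ln(\Lambda/\Delta_1)$. Once regulated, both are negligible at our order.

For the neutral quarks we integrate about the Fermi surface. This neglects corrections of order $\Delta/\mu$, up to logarithms. At this order $S_{\rm mix}$ vanishes by particle-hole symmetry. With $K^2=\Omega^2+(\hat{\mathbf n}\cdot\mathbf k)^2$ and brackets for the average over directions $\hat{\mathbf n}$,

$$
\int\frac{d\omega\,d^3p}{(2\pi)^4}FF'=\frac N2\left\langle\int_0^1\frac{dq}{qd^2+(1-q)d'^2+q(1-q)K^2}\right\rangle.\tag{11}
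$$

Define

$$
y(d,d')=\frac{dd'\ln(d^2/d'^2)}{d^2-d'^2},\qquad w=\frac{1+y}2,\qquad y(d,\pm d)=\pm1.
$$

When Eq. (11) is multiplied by $(d+d')^2[K^2+(d-d')^2]$, the coefficient of $K^2$ is $2Nw(d,d')$. Hence

$$
\mathcal L_{\rm n}=\frac N2\sum_{rr'}\Big\{w_{rr'}\Big[(\dot T^\theta_{rr'})^2-\tfrac13(\nabla T^\theta_{rr'})^2\Big]-y_{rr'}(M^\rho_{rr'})^2\Big\}.\tag{12}
$$

For the triplet, $T\propto\operatorname{diag}(1,-1,0)$. In the block $(12,21)$ it connects opposite gaps and contributes nothing. In the remaining block it maps $[(11)-(22)]/\sqrt2$, which has gap $-\Delta_3$, to $e_0=c\,e_+-s\,e_-$. The sum in Eq. (12) is therefore

$$n\big[\dot\theta^2-\tfrac13(\nabla\theta)^2\big]-4\Delta_1^2m\rho^2,$$

with

$$
n_T=1-c^2y_++s^2y_-,\qquad m_T=c^2y_--s^2y_+,\qquad y_\pm=y(\Delta_3,\lambda_\pm).\tag{13}
$$

For the singlets, $T^\theta=\operatorname{diag}(\alpha,\alpha,\beta)$ with $\alpha=\theta_3/2$ and $\beta=\theta-\theta_3/2$. Its only off-diagonal element is between $e_+$ and $e_-$, and has magnitude $sc\,|\alpha-\beta|$. Let $u=s^2c^2[1+y(\lambda_+,\lambda_-)]$. Then

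$$
\sum w\,(T^\theta)^2=4\alpha^2+\beta^2-u(\alpha-\beta)^2=\frac{5-4u}{4}\chi^2+\frac{4-5u}{5-4u}\theta^2,\tag{14}
$$

where $\chi=\theta_3-2(1-2u)\theta/(5-4u)$. In the same way,

$$
\sum y\,(M^\rho)^2=4\Delta_3^2\rho_3^2+4\Delta_1^2\rho^2-2u\Delta_3^2(\rho_3-\rho)^2.\tag{15}
$$

The field $\rho_3$ appears nowhere else, and eliminating it sets $\rho_3=-u\rho/(2-u)$. The singlet $\theta$ then has a neutral Lagrangian of the same form as the triplet, with

$$
n_S=\frac{4-5u}{5-4u},\qquad m_S=1-\frac{u\eta^2}{2-u}.\tag{16}
$$

We add Eq. (8) and eliminate $\rho$. This requires $C_0+m>0$, which is the condition that the mean field be a nondegenerate minimum in the amplitudes. The inverse propagator of $\theta$ is proportional to $k_0^2-v_\parallel^2k_3^2-v_\perp^2k_\perp^2$, with

$$
\boxed{\;v^2_{\parallel,\perp}=\frac{n/3+C_{\parallel,\perp}}{\,n+C_0+\dfrac{C_m^2}{C_0+m}\,}\;}\tag{17}
$$

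Here $(n,m)=(n_T,m_T)$ for the three triplet mesons and $(n_S,m_S)$ for one singlet meson. These weights depend only on the gap ratio $\eta$.

The remaining singlet, $\chi$, does not appear in Eq. (8). **It has $v_\parallel^2=v_\perp^2=1/3$ at every field and every gap ratio**, at leading order in $\Delta/\mu$. In this mode only the phase of $\Delta_3$ oscillates, and that gap pairs only neutral quarks.

For equal gaps,

$$
n_T=\frac{12-8\ln2}{9}\approx0.717,\qquad u=\frac{6+8\ln2}{27},\qquad n_S=\frac{78-40\ln2}{111-32\ln2}\approx0.566.\tag{18}
$$

At $b=0$ we have $C_0=1$ and $C_\parallel=C_\perp=1/3$, so all speeds equal $1/\sqrt3$. The triplet decay constant is then $f_\pi^2=N(n_T+1)/2=N(21-8\ln2)/18$, in agreement with Ref. [5].

## III. VERY HIGH MAGNETIC FIELDS

Let $b$ be of order $\mu^2$. Suppose first that no level is near threshold, so that $|\mu^2-2lb|\gg\mu\Delta_1$ for all $l\ge1$. We may then set $z=\mu+i0$ inside $P$. With $p_l=\sqrt{\mu^2-2lb}$ and sums over the occupied levels,

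$$
C_0=\frac b{2\mu}\sum_l\frac{2-\delta_{l0}}{p_l},\qquad
C_\parallel=\frac b{2\mu^3}\sum_l(2-\delta_{l0})\,p_l,\qquad C_\perp=C_m=0.\tag{19}
$$

These are the Landau sums of Ref. [7], and this is the regime in which its treatment of the charged quarks applies.

For $b>\mu^2/2$ only the lowest level is occupied, and $C_0=C_\parallel=b/2\mu^2$. Equation (17) becomes

$$
v_\perp^2=\frac{2n\mu^2}{3(2n\mu^2+b)},\qquad v_\parallel^2=1-2v_\perp^2.\tag{20}
$$

With Eqs. (4), (13) and (16), this gives the speeds throughout the unequal-gap regime left open in Ref. [7].

At the point considered there, $b=2\mu^2$ with equal gaps, we obtain:

| Mode | $v_\perp^2$ | $v_\parallel^2$ |
|---|---|---|
| Triplet | 0.139 | 0.722 |
| Singlet $\theta$ | 0.120 | 0.759 |
| Singlet $\chi$ | 1/3 | 1/3 |

Reference [7] quotes $v_\perp^2=2/9$ for the triplet and $8/27$ and $5/27$ for the singlets. These correspond to $n=2$, $8$ and $5/4$. One obtains those weights by setting $w=1$ within the block $(11),(22),(33)$ and treating the octet and $U(1)$ directions one at a time. The first step is inconsistent with the zero-field value of $f_\pi$, and the second omits the singlet mixing.

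Equal gaps are exceptional at weak coupling. Away from thresholds, the left side of Eq. (4) is $(C_0-1)\ln(\mu/\Delta_1)+O(1)$. As $\Delta_1/\mu\to0$ at fixed $b/\mu^2$, the ratio $\eta$ therefore tends to zero if $C_0>1$ and to infinity if $C_0<1$. The weights $(n_T,n_S)$ tend to $(1,\tfrac12)$ and $(0,\tfrac45)$ respectively.

The speeds then become independent of the coupling and of the regulator. In the lowest Landau level,

$$
\big(v^2_{\perp,T},\,v^2_{\perp,S}\big)\to
\begin{cases}
\left(0,\ \dfrac{8\mu^2}{3(8\mu^2+5b)}\right), & \mu^2/2<b<2\mu^2,\\[3mm]
\left(\dfrac{2\mu^2}{3(2\mu^2+b)},\ \dfrac{\mu^2}{3(\mu^2+b)}\right), & b>2\mu^2.
\end{cases}\tag{21}
$$

In the first range the triplet moves only along the field, and does so at the speed of light.

At a threshold the sum for $C_0$ in Eq. (19) diverges, but Eq. (7) remains finite. For the level in question, $\xi=p^2/2\mu-\delta$ with $\delta=\mu-\sqrt{2lb}$. Its contributions to $(C_0,C_m)$ are

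$$\frac{b\Delta_1}{4\mu^2}\int dp\,\frac{(\Delta_1,\ \xi)}{(\xi^2+\Delta_1^2)^{3/2}}.$$

At $\delta=0$ these are beta integrals, and they dominate over the other levels:

$$
C_0\simeq\frac{\Gamma(1/4)^2}{8\sqrt{2\pi}}\frac{b}{\mu^{3/2}\Delta_1^{1/2}},\qquad
C_m\simeq\frac{\Gamma(3/4)^2}{2\sqrt{2\pi}}\frac{b}{\mu^{3/2}\Delta_1^{1/2}}.\tag{22}
$$

The longitudinal speed of the four anisotropic mesons thus dips to a value of order $(\Delta_1/\mu)^{1/4}$. The amplitude mixing increases the denominator of Eq. (17) by the fraction $(C_m/C_0)^2\approx0.21$, however small the gap is.

## IV. LOWER MAGNETIC FIELDS

When many levels are occupied it is more useful to expand Eq. (10) in harmonics. Define

$$
x=\frac b{2\mu\Delta_1},\qquad \nu=\frac{\mu^2}{2b},\qquad a_j=\frac{\pi j}{x},\qquad \varphi_j=2\pi j\nu-\frac\pi4.
$$

The variable $x$ is the cyclotron frequency $b/\mu$ divided by $2\Delta_1$. The Appendix gives

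$$
\begin{aligned}
C_0&=-\frac1{4\nu}-\frac{\zeta(\frac12,1+\nu)}{2\nu^{1/2}}+\frac{\sqrt b}{\mu}\sum_{j\ge1}\frac{a_jK_1(a_j)}{j^{1/2}}\cos\varphi_j,\\
C_\parallel&=-\frac1{4\nu}-\frac{\zeta(-\frac12,1+\nu)}{2\nu^{3/2}}+\frac{b^{3/2}}{2\pi\mu^3}\sum_{j\ge1}\frac{a_jK_1(a_j)}{j^{3/2}}\sin\varphi_j,\\
C_m&=-\frac{\sqrt b}{\mu}\sum_{j\ge1}\frac{a_jK_0(a_j)}{j^{1/2}}\sin\varphi_j,\\
C_\perp&=\frac{g(x)}3+\frac{\sqrt b}{2\mu}\sum_{j\ge1}\frac{\cos\varphi_j}{j^{1/2}}\int_0^\infty\frac{e^{-a_j\cosh t}\,dt}{\cosh^2t+x^2},
\end{aligned}\tag{23}
$$

where

$$
g(x)=\int_0^\infty\frac{dt}{\cosh^2t+x^2}=\frac{\operatorname{arsinh}x}{x\sqrt{1+x^2}}.\tag{24}
$$

Up to logarithms, the absolute error in Eq. (23) is of order $\Delta/\mu+(\Delta/\mu)^{1/2}b/\mu^2$. It vanishes uniformly in the field, thresholds included. At large $\nu$ the smooth parts of $C_0$ and $C_\parallel$ are $1-b^2/12\mu^4$ and $1/3+b^2/12\mu^4$.

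The term $g(x)/3$ is absent from Ref. [7]. It arises because a transverse phase gradient connects neighboring Landau levels. Pairing cannot resolve these levels when their spacing is below $2\Delta_1$, so the charged quarks retain their full transverse stiffness for $x\ll1$. They lose it only as $\ln(2x)/x^2$ for $x\gg1$.

The oscillations are controlled by the same variable. They carry the damping factor $aK_1(a)$ of Ref. [12] in $C_0$ and $C_\parallel$, and are exponentially small for $x\ll1$.

The result is simplest in the window

$$b\ll\mu^{4/3}\Delta^{2/3},$$

which contains the whole crossover $b\sim\mu\Delta$. There the harmonic sums are at most of order $b/(\mu^{3/2}\Delta^{1/2})\ll1$. The same is true of the left side of Eq. (4), so $\eta\to1$ on the branch connected to the CFL state. At leading order all longitudinal speeds equal $1/\sqrt3$, and

$$
v_\perp^2=\frac13\Big\{1-f\,[1-g(x)]\Big\},\qquad
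f_T=\frac9{21-8\ln2},\quad f_S=\frac49+\frac3{21-8\ln2},\quad f_\chi=0.\tag{25}
$$

Numerically, $f_T\approx0.582$ and $f_S\approx0.639$. For $x\ll1$ the anisotropy is $1-v_\perp^2/v_\parallel^2=fb^2/6\mu^2\Delta^2$.

As an example take $\mu=500$ MeV and $\Delta=50$ MeV, the ratio used in Ref. [7]. Then $x=1$ corresponds to about $8\times10^{18}$ G. At $10^{18}$ G we have $x\approx0.12$, and the triplet anisotropy is about $0.5\%$. Setting $g=0$ with the weights of Ref. [7] would give $33\%$. The oscillations at this field are suppressed by roughly $e^{-27}$.

In the same window we can include dynamical gluons by the standard argument of Refs. [5,13]. Two effects of the field must first be shown to be small.

1. The densities of charged and neutral species differ by $O(b^{3/2})$, as Eq. (A6) shows. Color neutrality therefore needs a color chemical potential of order $b^{3/2}/\mu^2$. In our window this is much smaller than $\Delta$.

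2. The field allows mixing between gluons and pseudoscalar mesons, through the response of a density to a longitudinal current. Levels with $l\ge1$ cancel in this response under $p_3\to-p_3$. The lowest level has a density of states of order $b$, so the effect on the speeds is of order $b^2/\mu^4$.

The meson speeds are thus unchanged at leading order. In the scalar sector the gluons enter through covariant derivatives, and at low momentum they are eliminated algebraically. They remove the triplet.

The eighth gluon shifts the derivatives of $(\theta,\theta_3)$ in the direction $(-1,2)$, which leaves $2\theta+\theta_3\equiv6\phi$ invariant. The field $\phi$ is the phonon. For each spacetime component we must minimize Eq. (14) plus $C\theta^2$ at fixed $\phi$. Here $C=1$ for the time and longitudinal components, and $C=g(x)$ for the transverse ones. The minimum is $9\phi^2\Phi(C)$, with

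$$
\Phi(C)=\frac{4-5u+(5-4u)C}{8-9u+C},\qquad \Phi(1)=1.
$$

With $u$ from Eq. (18), the phonon has

$$
v_\parallel^2=\frac13,\qquad
v_\perp^2=\frac13\,\frac{78-40\ln2+(111-32\ln2)\,g(x)}{162-72\ln2+27\,g(x)}.\tag{26}
$$

Its transverse speed squared falls from $1/3$ to about $0.150$ across the crossover.

## V. CONCLUSION

We have obtained the speeds of the neutral mesons of the magnetic CFL phase for any gap ratio, from zero field through the Landau level thresholds to the lowest Landau level regime. The field enters through the four functions of Eq. (10), and the gap ratio through the weights of Eqs. (13) and (16). One meson is isotropic throughout. The other four, and the phonon, become anisotropic when the cyclotron frequency reaches the gap.

For gaps of several tens of MeV and fields up to $10^{18}$ G, the anisotropy is at most a few percent and the oscillations are negligible. The effects on neutrino emission suggested in Ref. [7] therefore require a smaller gap or a stronger field, such that $\tilde e\tilde B\gtrsim\mu\Delta$.

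The calculation has the limits of its model. It is a Gaussian expansion about the homogeneous state, and we have not compared that state with inhomogeneous ones or tested it against charged fluctuations. Quark masses, instantons, chiral condensation, spin-one pairing [14] and fluctuations of the rotated photon are omitted. The results of Sec. III do not impose color neutrality, and Eq. (26) is restricted to the window stated in Sec. IV.

## APPENDIX

We first derive Eq. (10). For a charged quark, $h^2=p^2+2bl$ in orbital $l$ with one spin orientation, and $h^2=p^2+2b(l+1)$ with the other. Here $p=p_3$, and each orbital has degeneracy $b/2\pi$ per unit area. Let

$$\kappa_l=\sqrt{2lb-z^2},\quad \operatorname{Re}\kappa_l>0,\qquad \kappa_0=-iz,\qquad {\sum}'=\sum_{l\ge0}(2-\delta_{l0}).$$

The traces in Eq. (7) converge at fixed $\omega$. We split them into pieces whose partial sums grow as half-odd powers of the highest level retained. These powers cancel in the total, and shifting the highest level does not change the constant term. Each piece may therefore be replaced by its constant term, which is its zeta-regularized value. In particular $b\sum'\kappa_l=P(z)$ and $b\sum'z/\kappa_l=-P'(z)$.

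The resolvent is $R(z)=(h+z)/(h^2-z^2)$, and $F=[R(z)-R(\bar z)]/2iW$. Integrating over $p$ gives $\operatorname{tr}R=-P'/4\pi$, which yields $L_c$. Differentiating $\operatorname{tr}F$ with respect to $\Delta_1$ and $\mu$ yields $C_0$ and $C_m$.

For the spatial components define $\Pi(z,z')=\operatorname{tr}[\Gamma R(z)\Gamma R(z')]$. Then

$$
\operatorname{tr}[\Gamma F\Gamma F]=\frac{\operatorname{Re}[\Pi(z,\bar z)-\Pi(z,z)]}{2W^2}.\tag{A1}
$$

For $\Gamma=\sigma_3$, the spin trace in level $l$ is $(2-\delta_{l0})(zz'+p^2-2lb)$, up to a term odd in $p$. For $\Gamma=\sigma_1$, only the spin-diagonal elements $(z+p)/(p^2+\kappa_l^2)$ and $(z-p)/(p^2+\kappa_{l+1}^2)$ contribute, because the others change the orbital. We use

$$
\int\frac{dp}{2\pi}\frac{A+Bp^2}{(p^2+\kappa^2)(p^2+\kappa'^2)}=\frac{A+B\kappa\kappa'}{2\kappa\kappa'(\kappa+\kappa')}.
$$

Writing $\kappa_l'=\kappa_l(z')$, we find

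$$
\begin{aligned}
\Pi_\parallel&=\frac b{4\pi}{\sum}'\frac{zz'+\kappa_l\kappa_l'-2lb}{\kappa_l\kappa_l'(\kappa_l+\kappa_l')},\\
\Pi_\perp&=\frac b{4\pi}\sum_{l\ge0}\frac{zz'-\kappa_l\kappa'_{l+1}}{\kappa_l\kappa'_{l+1}(\kappa_l+\kappa'_{l+1})}+(z\leftrightarrow z').
\end{aligned}\tag{A2}
$$

The function $\Pi_\parallel(z,z)$ vanishes term by term. For $z'=\bar z$, write $\kappa_l=\kappa_R-i\kappa_I$, so that $\kappa_R\kappa_I=\mu W$. The summand becomes

$$\frac{W^2+\kappa_I^2}{\kappa_R|\kappa_l|^2}=\frac1{\mu W}\operatorname{Im}\Big(-\kappa_l-\frac{iWz}{\kappa_l}\Big).$$

Therefore

$$
\Pi_\parallel(z,\bar z)=\frac{W\operatorname{Re}P'-\operatorname{Im}P}{4\pi\mu W}.\tag{A3}
$$

In $\Pi_\perp$ we use $\kappa_{l+1}'^2-\kappa_l^2=2b+z^2-z'^2$. The summand is then

$$\frac{A_l-A'_{l+1}}{2b+z^2-z'^2},\qquad A_l=\kappa_l+\frac{zz'}{\kappa_l},\quad A_l'=\kappa_l'+\frac{zz'}{\kappa_l'}.$$

For $z'=z$ the sum telescopes to $A_0=0$. For $z'=\bar z$ we have $A_l'=\bar A_l$ and $A_0=2W$, so the numerators sum to $2W+i\operatorname{Im}(P-\bar zP')/b$. The denominator is $2b+4i\mu W$. Adding the complex conjugate term gives

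$$
\Pi_\perp(z,\bar z)=\frac W{2\pi}\,\frac{b^2+\mu\operatorname{Im}(P-\bar zP')}{b^2+4\mu^2W^2}.\tag{A4}
$$

Equations (A1), (A3) and (A4), inserted in Eq. (7), complete the derivation of Eq. (10).

We next derive Eq. (23). The Lipschitz summation formula [15], continued analytically in $s$, states that for $\operatorname{Im}a<0$

$$
\zeta(s,a)+e^{i\pi s}\zeta(s,1-a)=\frac{(2\pi)^se^{i\pi s/2}}{\Gamma(s)}\sum_{j\ge1}j^{s-1}e^{-2\pi ija}.\tag{A5}
$$

At $s=-\frac12$ and $a=-z^2/2b$ it gives $P=P_{\rm sm}+P_{\rm osc}$, with

$$
\begin{aligned}
P_{\rm sm}&=ibz+i(2b)^{3/2}\zeta\!\left(-\tfrac12,1+\frac{z^2}{2b}\right)=-\frac{2i}3z^3+O\!\left(\frac{b^2}{|z|}\right),\\
P_{\rm osc}&=-\frac{b^{3/2}}\pi e^{-i\pi/4}\sum_{j\ge1}\frac{e^{i\pi jz^2/b}}{j^{3/2}}.
\end{aligned}\tag{A6}
$$

The unpaired density of one charged species is $-\operatorname{Im}P(\mu+i0)/4\pi^2$. This gives the estimate used in Sec. IV.

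The smooth part varies on the scale $\mu$. In $C_0$ and $C_\parallel$ we may evaluate it at $W=0$, with an error $\Delta^2/\mu^2$ up to logarithms. This gives the zeta-function terms of Eq. (23). Its contribution to $C_m$ is of order $\Delta/\mu$ up to logarithms.

In $C_\perp$, the cubic term of $P_{\rm sm}$ makes the numerator $\frac43\mu^4+(b^2+4\mu^2W^2)$. With $\omega=\Delta_1\sinh t$, the first piece gives $g(x)/3$. The second gives the common logarithmic divergence. The rest of $P_{\rm sm}$ adds $O(b^2)$ to the numerator, and so adds at most $\Delta^2/\mu^2$ times a logarithm to $C_\perp$.

In the oscillating part set $Y=2\pi j\mu W/b=a_j\cosh t$. Then

$$e^{i\pi jz^2/b}=e^{2\pi ij\nu}\,e^{-Y}\,e^{-iYW/2\mu}.$$

We drop the last factor and replace $z$ by $\mu$ in the prefactors. The remaining integrals are

$$
\int_0^\infty e^{-Y}dt=K_0(a_j),\qquad \int_0^\infty\frac{(1+Y)e^{-Y}}{\cosh^2t}\,dt=a_jK_1(a_j).
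$$

The second holds because both sides have derivative $-a_jK_0(a_j)$ and vanish at infinity. The first gives the oscillating part of $L_c$ as $(\sqrt b/\mu)\sum_jj^{-1/2}K_0(a_j)\cos\varphi_j$, and its derivatives give the series for $C_0$ and $C_m$. The second gives the series for $C_\parallel$.

The series for $C_\perp$ comes from the term $-\bar zP'_{\rm osc}$. The term with $P_{\rm osc}$ itself contributes at most $(\Delta/\mu)^{3/2}$, up to logarithms.

It remains to bound the error of the two replacements. They change the $j$th term of each $C$ by at most $(\Delta/\mu)(\sqrt b/\mu)j^{-1/2}$ times a function of $a_j$. That function is at most logarithmic at small $a_j$ and decays exponentially at large $a_j$. The sum over $j$ is therefore cut off at $j\sim x$, and the total error is of order

$$\frac\Delta\mu\,\frac{\sqrt{bx}}\mu\sim\Big(\frac\Delta\mu\Big)^{1/2}\frac b{\mu^2}.$$

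This bound uses no cancellation between harmonics, so it also holds at the thresholds.
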